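\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\title{Zariski dense hyperbolic $3$-manifold groups in $\mathrm{SL}(n,\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct one closed hyperbolic $3$-manifold whose fundamental group has, for every $n\geq 4$, infinitely many Zariski-dense copies in $\SL(n,\Z)$, no two of them commensurable up to conjugacy. For an arbitrary closed hyperbolic $3$-manifold, and without passing to a finite cover, we prove the same conclusion for all sufficiently large $n$. The second result holds for all torsion-free nonelementary cubulated hyperbolic groups.
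\end{abstract}
\maketitle

\section{Introduction}
A Zariski-dense subgroup of infinite index in $\SL(n,\Z)$ is called \emph{thin} \cite{Sar}. Free examples are plentiful. Much less is known about which other groups occur (see \cite{BL}), and in how many different ways.

For surface groups, Long, Reid and Thistlethwaite found infinite families of thin representations in $\SL(3,\Z)$ \cite{LRT}, and Long and Reid studied the commensurability classes in families of this kind \cite{LR}. Audibert, Douba, G.-S.~Lee and Marquis proved that an irreducible right-angled Coxeter group of rank $N\geq3$ virtually embeds Zariski-densely in $\SL(n,\Z)$ for all $n\geq N$, and that a certain closed hyperbolic $3$-manifold group does so for all $n\geq 4$ \cite[Theorems 1.2 and 1.4]{ADLM}. In both statements the finite-index subgroup depends on $n$. Recently, D.~H.~Lee found a closed hyperbolic $3$-manifold group with infinitely many pairwise noncommensurable Zariski-dense copies in $\SL(4,\Z)$ \cite{Lee}.

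We say that a group $\Gamma$ has \emph{property $(Z_n)$} if there are infinitely many faithful representations $\Gamma\to\SL(n,\Z)$ whose images are Zariski-dense in $\SL(n,\R)$ and pairwise noncommensurable up to conjugacy in $\GL(n,\R)$. This property passes to subgroups of finite index. Lee's theorem provides a manifold with $(Z_4)$. We show that a single manifold serves for all $n\geq4$ at once.

\begin{thm}\label{thm:one}
There is a closed hyperbolic $3$-manifold $M$ such that $\pi_1(M)$ has property $(Z_n)$ for every $n\geq 4$.

More precisely, let $f$ be an anisotropic rational quadratic form of signature $(3,1)$. Then some torsion-free subgroup of finite index in $\mathrm{SO}(f,\Z)$ has $(Z_n)$ for every $n\geq5$. If $f=x^2+y^2+5z^2-3t^2$, some such subgroup has $(Z_n)$ for every $n\geq 4$.
\end{thm}

The main ingredient is the following theorem, which applies to every closed hyperbolic $3$-manifold and involves no finite cover.

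\begin{thm}\label{thm:all}
For every closed hyperbolic $3$-manifold $M$ there is $n_0$ such that $\pi_1(M)$ has property $(Z_n)$ for every $n\geq n_0$. The same holds for every torsion-free nonelementary hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex.
\end{thm}

The bound $n_0$ must depend on $M$; see Remark~\ref{rem:sharp}. All the images are thin, since a subgroup of finite index in $\SL(n,\Z)$ contains $\Z^2$ when $n\geq3$. By strong approximation \cite{MVW}, Theorem~\ref{thm:all} also shows that for each $n\geq n_0$ the group $\pi_1(M)$ maps onto $\SL(n,\Z/p)$ for all but finitely many primes $p$.

The groups in Theorem~\ref{thm:all} are linear over $\Z$ by the work of Agol and Haglund--Wise \cite{Agol,HW}. The usual proof embeds a finite-index subgroup in a right-angled Coxeter group and then induces, and a representation induced from a proper subgroup is never Zariski-dense. We use instead Cartan matrices that are invariant under the deck group. Reflection representations were restricted to cubulated hyperbolic groups before in \cite{DFWZ}, in order to obtain Anosov representations. Our main task is Zariski density. The criterion of \cite{ADLM} does not apply, because our group contains no reflections and in general has infinite index in the Coxeter group. We find a cover in which the hyperplanes are pairwise independent in cohomology, degenerate to a virtually abelian representation, and compute the Lie algebra of the Zariski closure from the first-order terms of commutators.

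Theorem~\ref{thm:all} reduces Theorem~\ref{thm:one} to finitely many $n$, and for each of these we may pass to a finite cover. For $n\geq5$ we deform the reflections in a family of disjoint planes. The case $n=4$ is Lee's theorem. We include a variant of Lee's proof, because we need to identify the commensurability class of the example. Noncommensurability is detected by a growth exponent in Theorem~\ref{thm:all}, and by Mostow rigidity in the remaining cases.

\section{Preliminaries}
\subsection{Cube complexes}
A CAT(0) cube complex is \emph{essential} if each halfspace contains points arbitrarily far from its bounding hyperplane. It is \emph{hyperplane-essential} if each hyperplane is itself an essential cube complex. Closed hyperbolic $3$-manifold groups act properly and cocompactly on CAT(0) cube complexes \cite{KM,BW}, so the first assertion of Theorem~\ref{thm:all} follows from the second.

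\begin{fact}[Bald cubulations, {\cite[Definition 1.1 and the proposition after it]{FH}}]\label{fact:bald}
A group that acts properly and cocompactly on some CAT(0) cube complex also acts in this way on an essential, hyperplane-essential one $X$ with the following property. If two distinct hyperplanes bound halfspaces at finite Hausdorff distance, then $X$ splits as $\R\times X'$.
\end{fact}

\begin{fact}[{\cite[Lemma 2.5 and Proposition 3.2]{CS}}]\label{fact:CS}
Let $X$ be a finite-dimensional CAT(0) cube complex.
\begin{enumerate}
\item If $X$ is not a nontrivial product, then the graph whose vertices are the hyperplanes and whose edges are the disjoint pairs is connected.
\item If $X$ is essential and a group acts cocompactly on $X$, then every halfspace is mapped properly into itself by some element of the group.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Agol,HW}]\label{fact:special}
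Let a torsion-free hyperbolic group $\Gamma$ act properly and cocompactly on a CAT(0) cube complex $X$. Then hyperplane stabilizers are separable. Moreover, $\Gamma$ has a normal subgroup $\Gamma_0$ of finite index such that $X/\Gamma'$ is special for every finite-index $\Gamma'\leq\Gamma_0$. In particular:
\begin{enumerate}
\item the hyperplanes of $X/\Gamma'$ are embedded and two-sided;
\item if two disjoint hyperplanes of $X$ are dual to edges with a common vertex, then their images in $X/\Gamma'$ are equal or disjoint;
\item recording the signed sequence of hyperplanes crossed by a loop embeds $\Gamma'$ in the right-angled Artin group of the crossing graph of $X/\Gamma'$.
\end{enumerate}
\end{fact}

\subsection{Vinberg theory}
We write $v\otimes\alpha$ for the map $\xi\mapsto\alpha(\xi)v$. Let $W$ be a Coxeter group with finitely many generators $r_\mu$ and exponents $m_{\mu\nu}$, and let $V$ be a real vector space. Suppose that $v_\mu\in V$ and $\alpha_\mu\in V^*$ are given, and that the \emph{Cartan matrix} $A_{\mu\nu}=\alpha_\mu(v_\nu)$ has diagonal entries $2$. It is \emph{compatible} with $W$ if, for $\mu\neq\nu$, the entry $A_{\mu\nu}$ is zero when $m_{\mu\nu}=2$ and negative otherwise, and $A_{\mu\nu}A_{\nu\mu}$ equals $4\cos^2(\pi/m_{\mu\nu})$ when $m_{\mu\nu}<\infty$ and is at least $4$ when $m_{\mu\nu}=\infty$.

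\begin{fact}[{\cite[Theorem 2]{Vin}}]\label{fact:vinberg}
If $A$ is compatible with $W$ and some $\xi\in V$ satisfies $\alpha_\mu(\xi)<0$ for all $\mu$, then $r_\mu\mapsto 1-v_\mu\otimes\alpha_\mu$ defines a faithful representation of $W$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1 and \S2]{ADLM}}]\label{fact:closure}
In Fact~\ref{fact:vinberg}, suppose that $W$ is irreducible and not virtually abelian, that the $v_\mu$ span $V$, and that the $\alpha_\mu$ span $V^*$. If $A$ is \emph{symmetrizable}, that is, conjugate to a symmetric matrix by a positive diagonal matrix, then the Zariski closure of the image is the orthogonal group of a nondegenerate form. Otherwise it is $\SL^\pm(V)$.
\end{fact}

\section{Construction}
In \S\S\ref{ss:covers}--\ref{ss:density}, $\Gamma$ is a group as in Theorem~\ref{thm:all}, and $X$ and $\Gamma_0$ are given by Facts~\ref{fact:bald} and~\ref{fact:special}. Nontrivial factors of an essential complex are unbounded, so hyperbolicity prevents $X$ from being a product. Also $X\neq\R$, since $\Gamma$ is nonelementary. Hence distinct hyperplanes of $X$ never bound halfspaces at finite Hausdorff distance.

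\subsection{Covers with independent hyperplanes}\label{ss:covers}
Let $\Gamma'\leq\Gamma_0$ be normal of finite index in $\Gamma$. We denote by $S(\Gamma')$ the finite $\Gamma$-set of $\Gamma'$-orbits of halfspaces. Its elements are the co-oriented hyperplanes of $X/\Gamma'$, and $s\mapsto\bar s$ reverses the co-orientation. Algebraic intersection with $s$ is a homomorphism $\phi_s:\Gamma'\to\Z$, and $\phi_{\bar s}=-\phi_s$.

\begin{lemma}\label{lem:cover}
There is $\Gamma''\leq\Gamma'$, normal of finite index in $\Gamma$, such that each hyperplane of $X/\Gamma'$ has at least two lifts to $X/\Gamma''$, and $\phi_s,\phi_t$ are linearly independent whenever $s,t\in S(\Gamma'')$ and $t\notin\{s,\bar s\}$.
\end{lemma}

\begin{proof}
We impose finitely many conditions on $\Gamma''$. Each of them holds once $\Gamma''$ is \emph{deep enough}, meaning contained in a suitable subgroup of finite index.

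Let $J$ consist of one hyperplane, or of two disjoint hyperplanes, of $X/\Gamma'$. The preimage of $J$ in $X$ is dual to a tree $\mathcal T_J$, on which $\Gamma'$ acts without inversions. A vertex of $\mathcal T_J$ is a complementary region, and its stabilizer acts cocompactly on the closure of the region. So a region with finitely many boundary hyperplanes lies within bounded distance of each of them. Valence one would then contradict essentiality, and valence two would give two halfspaces at finite Hausdorff distance. Thus all valences are at least three. Choose three edges at one vertex in each $\Gamma'$-orbit. By separability, the edges of each triple lie in different $\Gamma''$-orbits when $\Gamma''$ is deep enough. The finite graph $\mathcal T_J/\Gamma''$ then has at least three edges, and all its valences are at least three. This proves the assertion about lifts.

If $s$ lies over $J$, then $\phi_s$ is the pullback of the class of an edge under the surjection $\Gamma''\to\pi_1(\mathcal T_J/\Gamma'')$. So $\phi_s=0$ exactly when this edge is a bridge. For $J=\{a\}$ the group $\Gamma'$ is transitive on edges, so a bridge would make the graph a finite tree, which has a leaf. Hence no $\phi_s$ vanishes, and none of the graphs has a bridge.

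Now let $t\notin\{s,\bar s\}$, and let $a,b$ be the hyperplanes of $X/\Gamma'$ below $s,t$.

\emph{Case 1: $a$ and $b$ are equal or disjoint.} We work in $\mathcal T_{\{a,b\}}/\Gamma''$ and write $\partial U$ for the set of edges with exactly one end in a vertex set $U$. Then $|\partial U|\geq2$ for all nonempty proper $U$. Suppose that $\phi_s$ and $\phi_t$ are dependent. Then some nonconstant function on the vertices has coboundary supported on these two edges, so they form $\partial U$ for a level set $U$. Translating by $\Gamma'$, we see that every edge lies in a set $\partial U$ of size two.

Choose $U$ minimal with $|\partial U|=2$. Since valences are at least three, some edge has both ends in $U$. This edge lies in some $\partial U'$ of size two, so $U\cap U'$ is a nonempty proper subset of $U$. After replacing $U'$ by its complement if necessary, $U\cup U'$ is not the whole vertex set. Then
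\[|\partial(U\cap U')|\leq|\partial U|+|\partial U'|-|\partial(U\cup U')|\leq2,\]
which contradicts minimality.

\emph{Case 2: $a$ and $b$ cross.} Fix crossing lifts $H_a,H_b\subset X$. By Fact~\ref{fact:CS}(2), some $\gamma\in\mathrm{Stab}_{\Gamma'}(H_b)$ maps a halfspace of $H_b$ bounded by $H_a\cap H_b$ properly into itself. Since $\gamma H_a$ cannot cross $H_a$, the same holds for the corresponding halfspace of $X$. Thus $\gamma$ has an axis in $\mathcal T_{\{a\}}$, while it fixes an edge of $\mathcal T_{\{b\}}$.

By separability, the axis maps locally injectively to the quotient of $\mathcal T_{\{a\}}$ by some finite-index normal subgroup. A power of $\gamma$ then gives an essential loop in this finite graph. By M.~Hall's theorem \cite{Hall}, the loop lifts to a homologically nontrivial loop in a finite cover. So if $\Gamma''$ is deep enough, some power $\gamma^j\in\Gamma''$ has nonzero intersection number with some lift of $a$. On a suitable $\Gamma'$-conjugate of $\gamma^j$ we therefore have $\phi_s\neq0$ and $\phi_t=0$. As $\phi_t$ is not identically zero, the two classes are independent.
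\end{proof}

Apply the lemma to $\Gamma_0$ to get $\Gamma_1$, and to $\Gamma_1$ to get $\Gamma_2$. Put
\[P=S(\Gamma_1),\qquad S=S(\Gamma_2),\qquad L=S\sqcup P,\]
and let $\pi:S\to P$ be the natural surjection. We call the elements of $L$ \emph{labels} and regard every $\phi_\ell$ as a homomorphism on $\Gamma_2$. Two labels \emph{cross} if they contain halfspaces whose hyperplanes cross. Let $\mathcal G$ be the graph on $S$ joining $s$ and $t$ when their hyperplanes in $X/\Gamma_2$ are disjoint. We shall use three properties.
\begin{itemize}
\item[(a)] The $\phi_s$ with $s\in S$ are nonzero and pairwise distinct.
\item[(b)] The graph $\mathcal G$ is connected, and $\phi_s,\phi_t$ are independent for each edge $\{s,t\}$.
\item[(c)] For $s\in S$, the labels $s$ and $\pi(s)$ do not cross, and $\phi_s,\phi_{\pi(s)}$ are independent.
\end{itemize}
Lemma~\ref{lem:cover} gives (a) and the independence in (b). Two disjoint hyperplanes of $X$ are joined by a chain in which consecutive hyperplanes are disjoint and dual to edges with a common vertex. So $\mathcal G$ is connected by Facts~\ref{fact:CS}(1) and~\ref{fact:special}(2). The first part of (c) is Fact~\ref{fact:special}(1). For the second, $\phi_{\pi(s)}$ is nonzero and invariant under conjugation by $\Gamma_1$. The class $\phi_s$ is not invariant, since $\Gamma_1$ moves $s$ to another lift of $\pi(s)$.

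Let $G$ be the right-angled Artin group with generators $g_\ell$, $\ell\in L$, in which crossing labels commute. An oriented edge of $X$ enters a halfspace, with labels $s$ and $p=\pi(s)$. Assign to this edge the element $(g_{\bar s}g_{\bar p})^{-1}g_sg_p$. Reversing the edge inverts the element, and the product around a square is trivial. Fix a vertex $o$, and let $\theta(\gamma)$ be the product along a path from $o$ to $\gamma o$. We obtain a homomorphism
\begin{equation}\label{eq:theta}
\Gamma\longrightarrow G\rtimes(\Gamma/\Gamma_2),\qquad \gamma\longmapsto(\theta(\gamma),\gamma\Gamma_2).
\end{equation}
For $\gamma\in\Gamma_2$, the exponent sum of $g_\ell$ in $\theta(\gamma)$ is $\phi_\ell(\gamma)$. Killing all $g_p$ and one generator from each pair $\{g_s,g_{\bar s}\}$ gives the embedding of Fact~\ref{fact:special}(3). Hence $\theta$ is injective on $\Gamma_2$.

\subsection{A family of integral representations}\label{ss:family}
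Put $d=4|S|$ and $n_0=2d|S|+d|P|$. Every $n\geq n_0$ can be written as
\[n=m|S|+d|P|-k,\qquad m\geq 2d\text{ even},\quad 0\leq k<d/2.\]
Set $m_s=m$ for $s\in S$ and $m_p=d$ for $p\in P$. Let
\[I=\{(\ell,i):\ell\in L,\ 1\leq i\leq m_\ell\},\qquad E=\Q^I=\bigoplus_{\ell\in L}E_\ell=E_S\oplus E_P.\]
The group $\Gamma/\Gamma_2$ acts on $E$ by permuting labels. It fixes the vectors
\[z_j=\sum_{\ell\in L}(e_{\ell,2j-1}-e_{\ell,2j}),\qquad 1\leq j\leq k.\]
Let $Z$ be their span. The space $V=E/Z$ has dimension $n$, and we identify the image of $\Z^I$ in $V$ with $\Z^n$.

Let $W$ be the right-angled Coxeter group with generators $r_\mu$, $\mu\in I$, where two distinct generators commute when their labels cross. It is the graph product of the groups $\langle r_{\ell,1},\dots,r_{\ell,m_\ell}\rangle$. By the normal form in graph products, $g_\ell\mapsto r_{\ell,1}\cdots r_{\ell,m_\ell}$ embeds $G$ in $W$, and this embedding is equivariant.

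Let $\mathfrak A$ be the affine space over $\Q$ of $I\times I$ matrices $A$ such that
\begin{itemize}
\item $A_{\mu\mu}=2$, and $A_{\mu\nu}=0$ whenever the labels of $\mu$ and $\nu$ cross;
\item $A$ commutes with $\Gamma/\Gamma_2$, and $AZ=0$.
\end{itemize}
For $A\in\mathfrak A$, let $v_\mu\in V$ be the image of $e_\mu$, and let $\alpha_\mu\in V^*$ be the $\mu$-th row of $A$. The reflections $1-v_\mu\otimes\alpha_\mu$ and the permutations define a representation $\sigma_A$ of $W\rtimes(\Gamma/\Gamma_2)$ on $V$. Composing with \eqref{eq:theta} gives
\[\rho_A:\Gamma\longrightarrow\SL(V).\]
The determinants are $1$ because all $m_\ell$ are even.

For $N\geq3$, we call $A\in\mathfrak A$ \emph{$N$-admissible} if it is integral and $A_{\mu\nu}\leq-N$ whenever $\mu\neq\nu$ and the labels do not cross. In that case every row sum and every column sum of $A$ is at most $-1$. Fact~\ref{fact:vinberg}, with $\xi=\sum v_\mu$, shows that $\sigma_A$ is faithful on $W$. So $\rho_A$ is faithful on $\Gamma_2$. Since $\Gamma$ is torsion-free, $\rho_A$ embeds $\Gamma$ in $\SL(n,\Z)$.

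\begin{lemma}\label{lem:points}
The space $\mathfrak A$ contains an integral matrix $A^*$ with kernel exactly $Z$. For every $N$, the $N$-admissible matrices are Zariski-dense in $\mathfrak A$.
\end{lemma}

\begin{proof}
Join two distinct labels if they do not cross. This graph on $L$ is connected by (b) and (c). Let $\mathrm{Adj}$ and $\mathrm{Deg}$ be its adjacency and degree matrices. For each $j\leq k$, let $A^*$ act on the span $\Q^L\oplus\Q^L$ of the $e_{\ell,2j-1}$ and the $e_{\ell,2j}$ by
\[\begin{pmatrix}2-\mathrm{Adj}&2-\mathrm{Deg}\\ 2&2\end{pmatrix}.\]
Let it multiply the remaining basis vectors by $2$. The kernel of the displayed block consists of the $(u,-u)$ with $(\mathrm{Deg}-\mathrm{Adj})u=0$. By connectedness it is spanned by $z_j$.

Next define a matrix $C$ as follows. Its entries are zero on the diagonal and at crossing labels. Its entry at $((\ell,i),(\ell',i))$ is $-1-1/\deg(\ell)$ when $\ell'$ is adjacent to $\ell$. All other entries are $-1$. In a row with label $\ell$, the entries in the columns $(\cdot,i)$ add up to $-\deg(\ell)-1$ for each $i\leq d$. So $CZ=0$, and $C$ is parallel to $\mathfrak A$. The inequalities defining $N$-admissibility therefore hold on a translate of a nonempty open cone in $\mathfrak A(\R)$. The integral points of $\mathfrak A$ form a translate by $A^*$ of a full lattice, and those in such a region are Zariski-dense.
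\end{proof}

\subsection{Zariski density}\label{ss:density}
\begin{prop}\label{prop:dense}
For every $N\geq3$ there is an $N$-admissible $A$ such that $\rho_A(\Gamma)$ is Zariski-dense in $\SL(V)$.
\end{prop}

\begin{proof}
Let $\Omega\subset\mathfrak A$ be the Zariski-open set where $\mathrm{Ad}\,\rho_A(\Gamma_2)$ spans $\End(\mathfrak{sl}(V))$. If $A\in\Omega$ is admissible, then $\rho_A(\Gamma_2)$ is infinite. The Lie algebra of its Zariski closure is then a nonzero invariant subspace, so it is $\mathfrak{sl}(V)$. By Lemma~\ref{lem:points}, it suffices to show that $\Omega$ is nonempty. By Burnside's theorem, it is enough to find a point of $\mathfrak A$ over $K=\CC((\eps))$ at which $\Gamma_2$ has Zariski-dense image.

We use the following familiar formula for a product of reflections. Given an $I\times I$ matrix $A$ with diagonal entries $2$, write each diagonal block as $A_{\ell\ell}=T_\ell+T'_\ell$, with $T_\ell$ upper and $T'_\ell$ lower unipotent. Put
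\[T=\bigoplus T_\ell,\qquad B=-T^{-1}A,\qquad c_\ell=1+B_{\ell\ell}=-T_\ell^{-1}T'_\ell.\]
Let $\Pi_\ell$ be the projection to $E_\ell$. Then $g_\ell$ acts on $E$ as $1+\Pi_\ell B$. Indeed, $r_{\ell,1}\cdots r_{\ell,m_\ell}\xi=\xi-\sum_i b_ie_{\ell,i}$, where $b_i=\alpha_{\ell,i}(\xi-\sum_{j>i}b_je_{\ell,j})$, and these equations say $T_\ell b=\Pi_\ell A\xi$.

\medskip
\emph{Step 1: a curve in $\mathfrak A$.}
Choose $\lambda_1,\dots,\lambda_m\in\CC$ with
\[\lambda_1\cdots\lambda_d=\lambda_{d+1}\cdots\lambda_m=1\]
such that the $\lambda_i$ with $i\neq d,m$ are algebraically independent over $\Q$. Since $m-d\geq d>4$, any four of the $\lambda_i$ are algebraically independent. By \S\ref{app:companion}, there is an $m\times m$ matrix $Q$ with diagonal entries $2$, block diagonal of sizes $d$ and $m-d$, whose associated matrix $c=-T^{-1}T'$ has an eigenbasis $u_1,\dots,u_m$ with eigenvalues $\lambda_1,\dots,\lambda_m$. Here $u_1,\dots,u_d$ span the image of the inclusion $\iota:\CC^d\to\CC^m$ of the first $d$ coordinates. Let $Q'$ be the direct sum of $d/2$ copies of $\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$. Its associated matrix $c'$ is unipotent.

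Let $A^0$ be block diagonal, with blocks $Q$ on each $E_s$ and $Q'$ on each $E_p$. Let $T^0$ and $B^0$ be the associated matrices. Fix a surjection $\eta:\CC^m\to\CC^d$ with $\eta\iota=0$, which is possible as $m\geq2d$. Let $B^1$ be the matrix whose only nonzero blocks are
\[B^1_{st}=\sum_{j-i\equiv1,2\ (\mathrm{mod}\ m)}u_i\otimes u_j^*,\qquad B^1_{s,\pi(s)}=(1-c)\iota,\qquad B^1_{\pi(s),s}=\eta,\]
where $s\in S$ and $t$ is adjacent to $s$ in $\mathcal G$. Write $-T^0B^1=A_{SS}+A_{SP}+A_{PS}$ according to these three types of blocks. All these matrices commute with $\Gamma/\Gamma_2$ and vanish at crossing labels.

The nonzero blocks of $A_{SP}$ equal $-Q\iota$, so $A^0+A_{SP}$ kills $Z$. The matrix $A_{PS}$ kills $Z$ because $\eta\iota=0$. So does $A_{SS}+A'$, where the only nonzero blocks of $A'$ are $A'_{s,\pi(s)}=-\sum_t(A_{SS})_{st}\,\iota$. Hence
\[A(\eps)=A^0+A_{SP}+\eps(A_{SS}+A')+\eps^2A_{PS}+\eps^3A''\]
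lies in $\mathfrak A(K)$, where $A''$ is determined by $A(1)=A^*$. This last condition ensures that the kernel of $A(\eps)$ over $K$ is exactly $Z\otimes K$.

Let $D$ be multiplication by $\eps$ on $E_S$ and by $1$ on $E_P$. Then
\[DA(\eps)D^{-1}=A^0-\eps T^0B^1+O(\eps^2).\]
From now on $B$ and $c_\ell$ are the matrices associated with $DA(\eps)D^{-1}$. Thus
\[B=B^0+\eps B^1+O(\eps^2).\]
The matrix $D$ conjugates $\rho_{A(\eps)}|_{\Gamma_2}$ to the representation on $V'=(E\otimes K)/\ker B$ in which $g_\ell$ acts as $1+\Pi_\ell B$. Let $\mathfrak h\subset\mathfrak{sl}(V')$ be the Lie algebra of the Zariski closure of its image. We must show that $\mathfrak h$ has codimension at most one in $\mathfrak{gl}(V')$.

\medskip
\emph{Step 2: reduction modulo $\eps$.}
Send $\Xi\in\End(E\otimes K)$ to the endomorphism of $V'$ induced by $\Xi B$. This map is onto $\mathfrak{gl}(V')$, and it takes $\Xi B\Upsilon-\Upsilon B\Xi$ to the commutator. Let $\mathfrak g$ be the preimage of $\mathfrak h$. Let $\mathfrak g_0\subset\End(E\otimes\CC)$ consist of the constant terms of those elements of $\mathfrak g$ that have entries in $\CC[[\eps]]$. Then $\dim_{\CC}\mathfrak g_0=\dim_K\mathfrak g$, and $\mathfrak g_0$ is closed under
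\[[\Xi,\Upsilon]_0=\Xi B^0\Upsilon-\Upsilon B^0\Xi.\]
It suffices to prove that $\mathfrak g_0$ has codimension at most one.

A word $w$ in the letters $g_\ell^{\pm1}$ acts as $1+\Delta_wB$, where
\begin{equation}\label{eq:delta}
\Delta_{g_\ell}=\Pi_\ell,\qquad \Delta_{g_\ell^{-1}}=-c_\ell^{-1}\Pi_\ell,\qquad \Delta_{ww'}=\Delta_w+\Delta_{w'}+\Delta_wB\Delta_{w'}.
\end{equation}
Write $\Delta_w=\Delta_w^0+\eps\Delta_w^1+O(\eps^2)$. Let $\phi_\ell(w)$ be the exponent sum of $g_\ell$, let $c_\ell^0\in\{c,c'\}$ be the constant term of $c_\ell$, and let $[a]_x$ denote the Laurent polynomial $(x^a-1)/(x-1)$. By induction,
\[\Delta_w^0=\bigoplus_\ell\,[\phi_\ell(w)]_{c_\ell^0}.\]

Suppose that $w$ represents $\theta(\gamma)$ with $\gamma\in\Gamma_2$. The map $\Xi\mapsto(1+\Delta_wB)\Xi(1+B\Delta_w)^{-1}$ lifts conjugation by $\gamma$, so it preserves $\mathfrak g$. Therefore $\mathfrak g_0$ is invariant under the commuting operators given on blocks by
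\begin{equation}\label{eq:action}
\Xi_{\ell\ell'}\longmapsto (c_\ell^0)^{\phi_\ell(\gamma)}\,\Xi_{\ell\ell'}\,(c_{\ell'}^0)^{-\phi_{\ell'}(\gamma)},\qquad\gamma\in\Gamma_2.
\end{equation}

Next let $w$ be the commutator of two words representing $\theta(\gamma)$ and $\theta(\delta)$, with $\gamma,\delta\in\Gamma_2$. Then $\Delta_w^0=0$, so the series
\[\log(1+\Delta_wB)=\bigl(\Delta_w-\tfrac12\Delta_wB\Delta_w+\cdots\bigr)B\]
converges $\eps$-adically. The endomorphism $Y$ that it induces on $V'$ lies in $\mathfrak h$. To see this, evaluate an equation of the Zariski closure at $\exp(\tau Y)$. Each coefficient of the resulting series in $\eps$ is a polynomial in $\tau$ that vanishes on $\Z$, hence identically, and we may differentiate at $\tau=0$. Dividing by $\eps$, we conclude that
\begin{equation}\label{eq:in}
\Delta_w^1\in\mathfrak g_0.
\end{equation}

\medskip
\emph{Step 3: the first-order terms.}
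For any word $w$, it follows from \eqref{eq:delta} that $\Delta_w^1$ has zero diagonal blocks, and that for $\ell\neq\ell'$
\[(\Delta_w^1)_{\ell\ell'}=F_w^{\ell\ell'}(x,y)\cdot B^1_{\ell\ell'}.\]
Here $x$ acts as left multiplication by $c_\ell^0$ and $y$ as right multiplication by $c_{\ell'}^0$. The Laurent polynomials $F_w=F_w^{\ell\ell'}\in\Z[x^{\pm1},y^{\pm1}]$ vanish for single letters and satisfy
\[F_{ww'}=F_w\,y^{\phi_{\ell'}(w')}+x^{\phi_\ell(w)}F_{w'}+[\phi_\ell(w)]_x\,[\phi_{\ell'}(w')]_y.\]
At $x=y=1$ this is the multiplication law of the Heisenberg group. So for the commutator word in \eqref{eq:in},
\begin{equation}\label{eq:heis}
F_w^{\ell\ell'}(1,1)=\phi_\ell(\gamma)\phi_{\ell'}(\delta)-\phi_\ell(\delta)\phi_{\ell'}(\gamma).
\end{equation}

Let $u_{s,i}$ be the copy of $u_i$ in $E_s\otimes\CC$. For $i\leq d$ put $\beta_i=(1-\lambda_i)u_i^*\iota$; these form a basis of $(\CC^d)^*$. The matrix $\Delta_w^1$ is the sum of the terms listed below, where $p=\pi(s)$ and we identify $\CC^d$ with $E_p\otimes\CC$. Each term lies in a joint generalized eigenspace of \eqref{eq:action}, whose character is shown in the last column.
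\[
\begin{array}{lll}
F_w^{st}(\lambda_i,\lambda_j)\,u_{s,i}\otimes u_{t,j}^*\quad&\{s,t\}\in\mathcal G,\ j-i\equiv1,2\quad&\lambda_i^{\phi_s}\lambda_j^{-\phi_t}\\[3pt]
u_{s,i}\otimes\beta_iF_w^{sp}(\lambda_i,c')& i\leq d&\lambda_i^{\phi_s}\\[3pt]
F_w^{ps}(c',\lambda_i)\eta(u_i)\otimes u_{s,i}^*& i>d&\lambda_i^{-\phi_s}
\end{array}
\]
These characters are pairwise distinct. Indeed, any four $\lambda_i$ are multiplicatively independent and no $\phi_s$ vanishes, so a character determines the set $\{i,j\}$ or $\{i\}$, together with the exponents. In the first row the condition $j-i\equiv1,2$ determines the order of $i$ and $j$, since $m>4$. The other two rows use disjoint ranges of $i$. Finally, the exponents determine the labels by (a). It follows from \eqref{eq:action} and \eqref{eq:in} that each term separately lies in $\mathfrak g_0$.

Consider any one of the terms. By (b), (c) and \eqref{eq:heis}, we can choose $\gamma,\delta$ so that its polynomial $F$ has $F(1,1)\neq0$. In the first row this gives $F(\lambda_i,\lambda_j)\neq0$ by algebraic independence. In the second row, the only eigenvalue of $F(\lambda_i,c')$ is $F(\lambda_i,1)\neq0$, so its inverse is a polynomial in $c'$. The unipotent matrix $c'$ is a polynomial in each of its nonzero powers, and $\phi_p\neq0$. Invariance under \eqref{eq:action} therefore allows us to cancel the factor $F(\lambda_i,c')$. The third row is treated in the same way. Thus $\mathfrak g_0$ contains
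\begin{equation}\label{eq:units}
u_{s,i}\otimes u_{t,j}^*,\qquad u_{s,i}\otimes\beta_i,\qquad \eta(u_i)\otimes u_{s,i}^*
\end{equation}
for all indices in the respective rows.

\medskip
\emph{Step 4: brackets.}
For $\mu=(s,i)$ write $\lambda_\mu=\lambda_i$, and put $M_{\mu\nu}=u_\mu\otimes u_\nu^*$. Let $b\in E_P\otimes\CC$, and let $\beta$ be a functional vanishing on $E_S$. For distinct $\mu,\nu,\kappa$ we have
\begin{align*}
[M_{\mu\nu},M_{\nu\kappa}]_0&=(\lambda_\nu-1)M_{\mu\kappa},\\
[M_{\mu\nu},u_\nu\otimes\beta]_0&=(\lambda_\nu-1)\,u_\mu\otimes\beta,\\
[b\otimes u_\mu^*,M_{\mu\nu}]_0&=(\lambda_\mu-1)\,b\otimes u_\nu^*.
\end{align*}
Consider the directed graph with arrows from $(s,i)$ to $(t,i+1)$ and $(t,i+2)$ for adjacent $s,t$. It is strongly connected, because $\mathcal G$ is connected and going back and forth along an edge can shift $i$ by either $2$ or $3$. So \eqref{eq:units} and the first identity put every $M_{\mu\nu}$ with $\mu\neq\nu$ in $\mathfrak g_0$. The $\beta_i$ span $(\CC^d)^*$, the $\eta(u_i)$ span $\CC^d$, and $\pi$ is onto. So the other two identities put every $u_\mu\otimes\beta$ and every $b\otimes u_\mu^*$ in $\mathfrak g_0$. Finally,
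\begin{align*}
[M_{\mu\nu},M_{\nu\mu}]_0&=(\lambda_\nu-1)M_{\mu\mu}-(\lambda_\mu-1)M_{\nu\nu},\\
[b\otimes u_\mu^*,u_\mu\otimes\beta]_0&=(\lambda_\mu-1)\,b\otimes\beta-\beta(B^0b)M_{\mu\mu}.
\end{align*}
Hence $\mathfrak g_0+\CC M_{\mu\mu}=\End(E\otimes\CC)$ for any one $\mu$, as required.
\end{proof}

\subsection{Arithmetic groups and dimensions at least five}
For an anisotropic rational form $f$ of signature $(3,1)$, let $\Lambda_f$ be the intersection of $\mathrm{SO}(f,\Z)$ with the identity component of $\mathrm{SO}(f,\R)$. It is a cocompact lattice in $\mathrm{Isom}(\mathbb H^3)$. We call a sequence of representations of a group \emph{divergent} if the spectral radius of some fixed element tends to infinity along the sequence.

\begin{prop}\label{prop:five}
For each $n\geq5$, some torsion-free subgroup of finite index in $\Lambda_f$ has a divergent sequence of faithful Zariski-dense representations into $\SL(n,\Z)$.
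\end{prop}

\begin{proof}
Let $\tau$ be the reflection in a rational vector of positive norm. It commensurates $\Lambda_f$ and has order two, so it normalizes a torsion-free subgroup $\Lambda$ of finite index. The group $\Lambda^*=\langle\Lambda,\tau\rangle$ preserves a lattice $V_0\subset\Q^4$. The mirrors of its reflections are pairwise disjoint, since a product of two reflections lies in $\Lambda$.

Fix a component of the complement of the mirrors. Let $\mathcal X$ be its set of walls and $\Theta\leq\Lambda^*$ its stabilizer. The action on the dual tree gives $\Lambda^*=R\rtimes\Theta$, where $R$ is the free product of the groups of order two generated by the reflections $\tau_x$, $x\in\mathcal X$. Write $\tau_x=1-u_x\otimes\alpha_x$, where $u_x\in V_0$ is the primitive outward normal. Then $\alpha_x$ is integral on $V_0$. For $x\neq y$, the integers $a_{xy}=\alpha_x(u_y)$ are negative and satisfy
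\[a_{xy}a_{yx}\geq4,\qquad a_{xy}/a_{yx}=f(u_y)/f(u_x).\]
The span of the $u_x$ is $\Lambda^*$-invariant, so it is $\Q^4$. If $\mathcal X$ were finite, then $\Theta$ would be finite and $\Lambda^*$ virtually free. Hence $\mathcal X$ is infinite.

Put $q=n-4$. Choose distinct walls $x_1,\dots,x_4,y_0,\dots,y_q$ such that the $u_{x_i}$ form a basis of $\Q^4$ and $f(u_{y_0})\leq f(u_{y_1})$. Their normals are distinct modulo a large integer, so these walls lie in distinct orbits of a congruence subgroup $\Theta'\leq\Theta$. For an integer $N\geq2$, define vectors and functionals on $V_0\oplus\Z^q$ by
\[(\hat u_x,\hat\alpha_x)=
\begin{cases}
(u_x+e_i,\ N\alpha_x-2(N-1)e_i^*)&\text{if }x\in\Theta'y_i,\ 1\leq i\leq q,\\
(u_x+2e_1,\ N\alpha_x-(N-1)e_1^*)&\text{if }x\in\Theta'y_0,\\
(u_x,\ \alpha_x)&\text{otherwise.}
\end{cases}\]
Then $\hat\alpha_x(\hat u_x)=2$, and $\hat\alpha_x(\hat u_y)\leq a_{xy}$ for $x\neq y$. Let $\tau_x$ act as $1-\hat u_x\otimes\hat\alpha_x$, and let $\Theta'$ act as before on $V_0$ and trivially on $\Z^q$. This defines $\rho_N:R\rtimes\Theta'\to\GL(n,\Z)$, with the same determinant as the original representation.

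A point of the chosen component gives a vector on which every $\hat\alpha_x$ is negative. By Fact~\ref{fact:vinberg}, applied to finite subsets of $\mathcal X$, the representation $\rho_N$ is faithful on $R$. Its kernel therefore centralizes $R$. The $u_x$ span $\Q^4$ and no two are orthogonal, so the centralizer of $R$ in $\mathrm{Isom}(\mathbb H^3)$ is trivial. Thus $\rho_N$ is faithful.

For the $n+1$ chosen walls, the vectors $\hat u$ span $\Q^n$ and the functionals $\hat\alpha$ span its dual. Take $(x,y,z)=(x_1,y_1,y_0)$. The two cyclic products of the Cartan matrix on this triple are
\[a_{xy}\bigl(Na_{yz}-4(N-1)\bigr)Na_{zx}\qquad\text{and}\qquad a_{xz}\bigl(Na_{zy}-(N-1)\bigr)Na_{yx}.\]
Since $a_{xy}a_{yz}a_{zx}=a_{xz}a_{zy}a_{yx}$, they agree only if $a_{yz}/a_{zy}=4$. But this ratio is at most $1$. So the Cartan matrix is not symmetrizable, and by Fact~\ref{fact:closure} the image of $\rho_N$ has Zariski closure $\SL^\pm(n,\R)$.

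Finally, $\operatorname{tr}\rho_N(\tau_x\tau_y)=n-4+Na_{xy}a_{yx}$ tends to infinity. A fixed power of $\tau_x\tau_y$ lies in $\Lambda\cap(R\rtimes\Theta')$, so the restrictions to this subgroup form the required sequence.
\end{proof}

\subsection{Dimension four}
The next statement is essentially the construction of \cite{Lee}. The cube, the first five rows and columns of the matrix in \S\ref{app:form}, and the use of the isogeny $\SL(4)\to\mathrm{SO}(3,3)$ all come from that paper.

\begin{prop}\label{prop:four}
For $f=x^2+y^2+5z^2-3t^2$, Proposition~\ref{prop:five} also holds with $n=4$.
\end{prop}

\begin{proof}
Let $W_0$ be the Coxeter group on $r_0,\dots,r_5$ with
\[m_{14}=m_{23}=m_{05}=\infty,\qquad m_{15}=m_{25}=m_{34}=3,\]
and all other pairs commuting. By \S\ref{app:cube}, it is a cocompact reflection group commensurable with $\Lambda_f$. In \S\ref{app:form} we give, for infinitely many positive integers $\omega$, a form $q_\omega$ on $\Z^6$ that is split over $\Q$. The reflections in its basis vectors have an integral nonsingular Cartan matrix compatible with $W_0$. By Facts~\ref{fact:vinberg} and~\ref{fact:closure}, they define a faithful Zariski-dense representation $\sigma_\omega:W_0\to\mathrm O(q_\omega,\Z)$. The trace of $\sigma_\omega(r_0r_5)$ is $\omega+2$.

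Identify $(\Q^6,q_\omega)$ with $\bigwedge^2\Q^4$ and its wedge pairing. The map $\SL(4,\Q)\to\mathrm{SO}(q_\omega,\Q)$ has kernel $\{\pm1\}$. Its image is the kernel of the spinor norm, so it contains $\sigma_\omega([W_0,W_0])$. Let $H_\omega\leq\SL(4,\Q)$ be the preimage of the latter group. It is Zariski-dense, since $[W_0,W_0]$ has finite index in $W_0$.

If $t_1,\dots,t_4$ are the eigenvalues of an element of $H_\omega$, then the products $t_it_j$ with $i\neq j$ are algebraic units. So is $t_1^2=(t_1t_2)(t_1t_3)/(t_2t_3)$, and likewise each $t_i$. Hence all traces in $H_\omega$ are integers. The ring $\Z[H_\omega]$ spans the algebra of rational $4\times4$ matrices and the trace form is integral on it, so it is an order. After a rational conjugation we may therefore assume $H_\omega\leq\SL(4,\Z)$.

The level $3$ congruence subgroup of $H_\omega$ does not contain $-1$. So $\sigma_\omega$ lifts to $\SL(4,\Z)$ on a subgroup of $[W_0,W_0]$ of index at most $|\SL(4,\Z/3)|$. There are only finitely many such subgroups. Intersect all of them with a torsion-free finite-index subgroup of $\Lambda_f$. On this intersection the lifts are faithful and Zariski-dense, and a fixed power of $r_0r_5$ shows that they diverge.
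\end{proof}

\section{Noncommensurability}
We begin with the representations of \S\ref{ss:family}. Write $|w|$ for word length in $W$.

\begin{lemma}\label{lem:growth}
If $A$ is $N$-admissible, there is $C>0$ such that $\|\sigma_A(w)\|\geq C(N-1)^{|w|/|I|}$ for all $w\in W$.
\end{lemma}

\begin{proof}
Put $\xi_0=\sum v_\mu$ and $\beta=-\sum\alpha_\mu$. Then $\alpha_\mu(\xi_0)\leq-1$ and $\beta(v_\mu)\geq1$ for all $\mu$. For a reduced word $w=r_{\mu_l}\cdots r_{\mu_1}$, write
\[\xi_j=\sigma_A(r_{\mu_j})\xi_{j-1}=\xi_{j-1}+b_jv_{\mu_j},\qquad b_j=-\alpha_{\mu_j}(\xi_{j-1}).\]
We show by induction on $j$ that $b_j\geq1$, and that $b_j\geq(N-1)b_i$ whenever $i<j$ and $A_{\mu_j\mu_i}\neq0$.

If $\mu_j$ has not occurred before, then $b_j\geq1+\sum_{i<j}|A_{\mu_j\mu_i}|b_i$, and the claim follows. Otherwise let $h$ be its last earlier occurrence. Since $\alpha_{\mu_j}(\xi_h)=b_h$, we have
\[b_j=-b_h+\sum_{h<i<j}|A_{\mu_j\mu_i}|b_i.\]
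Some term of the sum is nonzero, because the word is reduced. For each nonzero term, $b_i\geq b_h$ by induction, so $b_j\geq(N-1)b_i\geq(N-1)b_h$. The indices $i<h$ are covered by the claim for $h$.

Some letter occurs at least $l/|I|$ times. Hence $\beta(\sigma_A(w)\xi_0)\geq\max_j b_j\geq(N-1)^{l/|I|-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $H\leq\GL(n,\Z)$ define
\[\delta(H)=\limsup_{R\to\infty}\frac{\log\#\{h\in H:\|h\|\leq R\}}{\log R}.\]
This number is unchanged by conjugation in $\GL(n,\R)$ and by passage to a subgroup of finite index. Fix $n\geq n_0$, and for each $N$ let $A_N$ be given by Proposition~\ref{prop:dense}. Then $\rho_{A_N}:\Gamma\to\SL(n,\Z)$ is faithful and Zariski-dense.

The group $\Gamma$ has exponential growth, and norms grow at most exponentially in word length. So $\delta(\rho_{A_N}(\Gamma))>0$. On the other hand, $W$ has at most $(|I|+1)^l$ elements of length at most $l$. Lemma~\ref{lem:growth} gives
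\[\delta(\rho_{A_N}(\Gamma))=\delta(\rho_{A_N}(\Gamma_2))\leq\delta(\sigma_{A_N}(W))\leq\frac{|I|\log(|I|+1)}{\log(N-1)}.\]
These positive numbers tend to zero, so they take infinitely many values.
\end{proof}

\begin{lemma}\label{lem:mostow}
Let $\Gamma$ be the fundamental group of a closed hyperbolic $3$-manifold. Every divergent sequence of faithful representations $\Gamma\to\SL(n,\R)$ has a subsequence whose images are pairwise noncommensurable up to conjugacy in $\GL(n,\R)$.
\end{lemma}

\begin{proof}
Let $\operatorname{len}$ denote hyperbolic translation length and $\operatorname{rad}$ the spectral radius. Put
\[\kappa(\rho)=\sup_{\gamma\neq1}\frac{\log\operatorname{rad}\rho(\gamma)}{\operatorname{len}(\gamma)}.\]
This is finite, because each $\gamma$ has a conjugate whose word length is at most a fixed multiple of $\operatorname{len}(\gamma)$. The ratio is the same for $\gamma$ and its positive powers, so $\kappa$ can be computed on any subgroup of finite index.

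Suppose that the images of two faithful representations are commensurable up to conjugacy. We get an isomorphism between finite-index subgroups of $\Gamma$ that matches their spectral radii. By Mostow rigidity it also preserves translation lengths. So the two representations have the same $\kappa$. Along a divergent sequence, $\kappa$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\Lambda$ be a torsion-free subgroup of finite index in $\Lambda_f$. By Theorem~\ref{thm:all}, it has $(Z_n)$ for all $n\geq n_0$. For each $n$ with $5\leq n<n_0$, Proposition~\ref{prop:five} and Lemma~\ref{lem:mostow} give a finite-index subgroup of $\Lambda_f$ with $(Z_n)$. For $f=x^2+y^2+5z^2-3t^2$, Proposition~\ref{prop:four} and Lemma~\ref{lem:mostow} give one with $(Z_4)$ as well. The intersection of these finitely many groups with $\Lambda$ is the fundamental group of a closed hyperbolic $3$-manifold, and it inherits each of these properties.
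\end{proof}

\begin{remark}\label{rem:sharp}
No single $n_0$ works for all $M$ in Theorem~\ref{thm:all}. Given $n$, perform $1/j$ surgery on the figure-eight knot, where $j$ is a large multiple of $|\SL(n,\Z/3)|$. The result is a closed hyperbolic homology sphere $M$. By the surgery relation, any homomorphism $\pi_1(M)\to\SL(n,\Z/3)$ kills the meridian, and so is trivial. The level $3$ congruence subgroup of $\SL(n,\Z)$ is residually nilpotent, and $\pi_1(M)$ is perfect. Hence every homomorphism $\pi_1(M)\to\SL(n,\Z)$ is trivial.
\end{remark}

\section{Appendix}
This appendix contains the computations used in Propositions~\ref{prop:dense} and~\ref{prop:four}.

\subsection{Prescribing eigenvalues}\label{app:companion}
Let $r$ be even. Let $T$ be the $r\times r$ upper unipotent matrix with $-1$ on the superdiagonal and zeros above it. Let $T'$ be lower unipotent with first column $(1,l_2,\dots,l_r)$ and no other nonzero entries off the diagonal. The characteristic polynomial of $-T^{-1}T'$ is
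\[\det(xT+T')=(x+1)^r+\sum_{j=2}^rl_j\,x^{j-1}(x+1)^{r-j}.\]
The polynomials $x^{j-1}(x+1)^{r-j}$ span the same space as $x,\dots,x^{r-1}$. So any $r$ complex numbers with product $1$ occur as the eigenvalues.

\subsection{The cube}\label{app:cube}
For $f=x^2+y^2+5z^2-3t^2$, consider the vectors
\begin{gather*}
w_0=(0,0,1,0),\qquad w_1=(1,0,0,0),\qquad w_2=(0,1,0,0),\\
w_3=(0,-3,0,-1),\qquad w_4=(-3,0,0,-1),\qquad w_5=(-1,-1,-1,-1).
\end{gather*}
Their norms are $5,1,1,6,6,4$. The nonzero products of distinct vectors are
\[f(w_1,w_5)=f(w_2,w_5)=-1,\quad f(w_3,w_4)=f(w_1,w_4)=f(w_2,w_3)=-3,\quad f(w_0,w_5)=-5.\]
In the chart $t=1$, the inequalities $f(w_i,\cdot)\geq0$ define the cube
\[0\leq x,y\leq1,\qquad 0\leq5z\leq3-x-y.\]
Its vertices satisfy $x^2+y^2+5z^2\leq11/5<3$. So it is a compact Coxeter polyhedron with group $W_0$. The six reflections preserve the lattice $\Z^4+\frac12\Z w_5$. Hence $W_0$ is commensurable with $\Lambda_f$, and $f$ is anisotropic. Doubling this cube across the face $z=0$ gives the cube cu23 used in \cite{Lee}.

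\subsection{The split forms}\label{app:form}
The equation $2a^2-7b^2=1$ has infinitely many positive integer solutions, obtained from $(2,1)$ by iterating $(a,b)\mapsto(15a+28b,\,8a+15b)$. For $\omega=9a^2$, let $q_\omega$ have Gram matrix
\[\begin{pmatrix}
2&0&0&-4&-1&0\\
0&2&-3&0&-1&0\\
0&-3&2&-1&0&0\\
-4&0&-1&2&0&0\\
-1&-1&0&0&2&-\omega\\
0&0&0&0&-\omega&2\omega
\end{pmatrix}\]
in the basis $e_1,\dots,e_5,e_0$. The Cartan matrix is obtained by dividing the last row by $\omega$. It is integral and compatible with $W_0$. The Gram--Schmidt process gives the diagonal entries
\[2,\quad 2,\quad -\tfrac52,\quad -\tfrac{28}5,\quad \tfrac94,\quad 2\omega-\tfrac49\omega^2=-126a^2b^2.\]
Thus $q_\omega\simeq\langle2,2,-10,-35,1,-14\rangle$ over $\Q$. Binary forms with the same discriminant that represent a common nonzero value are equivalent. The identities
\[2\cdot1^2+2\cdot2^2=10,\qquad 4^2-14=2,\qquad 10(\tfrac35)^2-35(\tfrac25)^2=-2\]
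therefore give $\langle2,2\rangle\simeq\langle10,10\rangle$, $\langle1,-14\rangle\simeq\langle2,-7\rangle$ and $\langle10,-35\rangle\simeq\langle-2,7\rangle$. Hence $q_\omega\simeq\langle10,-10,2,-2,7,-7\rangle$, which is split.

\end{document}
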